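\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\P{{\mathrm P}}
\def\E{{\mathrm E}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\one{{\mathbf 1}}
\def\cC{{\mathcal C}}
\def\cP{{\mathcal P}}
\def\cY{{\mathcal Y}}
\def\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\TV}{TV}
\allowdisplaybreaks

\begin{document}

\title{On the sample complexity of hidden Markov models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many independent trajectories of length $n$ are needed to learn the law of a hidden Markov model? Without assumptions on mixing or identifiability, the available upper bounds grow like $\log n$, and local metric entropy cannot improve them. We determine the answer for any fixed numbers of states and letters. With $N$ trajectories, the minimax squared Hellinger risk has order
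\[
\min\Big\{1,\ \frac{\log\log(Nn)}{N},\ \frac{\log n}{N}\Big\},
\]
and maximum likelihood attains it in every regime. In particular, $\Theta(\eps^{-2}\log\log n)$ trajectories are necessary and sufficient for a small total variation error $\eps\ge 1/n$. The proof parallels the mechanism behind the power of universal inference in Gaussian mixtures. We show that, for every true parameter, the maximized likelihood ratio is bounded with high probability by a sum of polylogarithmically many fixed $e$-values.
\end{abstract}

{\bf Keywords:} $E$-value, hidden Markov model, maximum likelihood, minimax rate, sample complexity, split likelihood ratio.

\section{Introduction}

Hidden Markov models go back to \citet{BP66} and are a standard tool for sequential data. In many applications, from speech recognition \citep{Rab89} to longitudinal studies, the data consist of $N$ independent trajectories of some length $n$. The hidden chain may mix slowly, have transient states, or split into classes that do not communicate. Its parameters need not be identifiable. The law of a trajectory remains a well-defined target in all of these cases, and this paper determines how well it can be estimated.

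\subsection{Learning hidden Markov models}

\paragraph*{Sample size bounds.}
\citet{AW92} studied the sample complexity of training hidden Markov models. Their bound, for Kullback--Leibler loss, is nearly linear in the number $d$ of parameters and polynomial in $n$. The spectral methods of \citet{MR06} and \citet{HKZ12} are computationally efficient, but require nonsingularity conditions, and their total variation guarantees also depend polynomially on $n$.

Rounding the parameters to a grid shows that the maximum likelihood estimator (MLE) has squared Hellinger risk $O\{d\log(dNn)/N\}$ without any conditions. See \citet{vdG00} for the general theory and \citet{LCSJ22} for such bounds in partially observed models. Hellinger bounds for whole trajectories are also the starting point of the recent work of \citet{SZZMT25} on learning without mixing. To our knowledge, no assumption-free bound with less than logarithmic dependence on $n$ has been available, while the usual parametric lower bound is $1/N$. This leaves open whether longer trajectories are harder to learn at all, and if so by how much. For the different task of predicting the next letter of one trajectory under Kullback--Leibler loss, a factor $\log n$ is unavoidable \citep{HJW24}.

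\paragraph*{Asymptotic theory.}
For one long trajectory of a regular model, the MLE is consistent and asymptotically normal \citep{Ler92,BRR98}. These results are not uniform in the parameter. \citet{GK00} showed that the likelihood ratio statistic for one state against two diverges. \citet{GR14} obtained posterior rates in overfitted models for a fixed number of consecutive observations, under conditions on the prior that counteract this divergence. \citet{GvH13} treated independent mixtures by local entropy, and named the breakdown of ergodicity as the obstacle to doing the same for hidden Markov models.

\subsection{Universal inference and the iterated logarithm}

In the mixture $(1-p)N(0,1)+pN(t,1)$, the likelihood ratio statistic for homogeneity based on $N$ observations grows like $\log\log N$ \citep{Har85,BC93,LS04}. \citet{SD24} proved that the split likelihood ratio test of \citet{WRB20} has the same detection rate in this model as the ordinary test, whose rate was found by \citet{HS05}. The split test fits the alternative on one part of the data and evaluates it on the other. The resulting ratio has mean at most one, so it is an $e$-value, and Markov's inequality gives a critical value.

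The analysis of \citet{SD24} explains why so crude an inequality suffices. Under the null, the fitted location is spread over an interval of length of order $\sqrt{\log N}$, along which the scores decorrelate. Fitting therefore amounts to selecting one of polylogarithmically many directions. Once a direction is selected, Markov's inequality loses nothing in the rate.

\subsection{The iterated logarithm in hidden Markov models}

We show that this picture holds in finite samples for every hidden Markov model, and that it determines the minimax risk. Theorem~\ref{thm:finite} reduces the likelihood ratio to its values at polylogarithmically many nonrandom parameters. Markov's inequality then gives the main upper bound. The matching lower bound comes from two families of separated directions, one indexed by the lifetime of a hidden state and the other a discrete copy of the Gaussian family above.

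A form of the split likelihood ratio also appears in the reduction. We cut a trajectory into blocks, let each block choose a law for the hidden state, and evaluate that law on the next block. Because this ratio is an $e$-value, the blocks must act on certain polytopes almost as elements of a finite group, except near boundedly many time scales. Long products of blocks can then be shortened, as in the pumping lemma of automata theory. This controls the likelihood at complex parameters, and the Bernstein--Walsh--Siciak method \citep{Sic81} approximates it by polynomials of polylogarithmic degree. We do not assume that the filter forgets its initial law, which can fail even for an ergodic chain \citep{Kai75}. A related polylogarithmic limit on the sensitivity of bounded memory is known from the coin problem \citep{BV10}.

\subsection{Outline of the paper}

Section~\ref{sec:back} introduces the model and the matrix products used in the proofs. Section~\ref{sec:risk} gives the minimax rate. Section~\ref{sec:I} proves the reduction to finitely many $e$-values, using a shortening theorem that is proved in Section~\ref{sec:II}. Section~\ref{sec:disc} discusses what remains open.

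\paragraph*{Notations.}
We write $H^2(p,q)=\sum_y\{\sqrt{p(y)}-\sqrt{q(y)}\}^2$ and $\TV(p,q)=\frac12\sum_y|p(y)-q(y)|$, so that $\TV\le H$. The norm $\|\cdot\|$ of a matrix is its largest absolute row sum, $w_r(\cdot)$ is the product of its $r$ largest singular values, and $\one$ is a column of ones. In Sections~\ref{sec:back}, \ref{sec:I} and~\ref{sec:II}, the positive constants $c,C$ depend only on the number $k$ of states, and in particular not on the alphabet. They may change from line to line.

\section{Background on hidden Markov likelihoods}\label{sec:back}

Let $\cY$ be an alphabet of $a\ge2$ letters, and let $k\ge2$. A {\em kernel} is a family $A=(A_y)_{y\in\cY}$ of nonnegative $k\times k$ matrices whose sum is stochastic. It generates a process $(X_t,Y_t)$: given the past and $X_{t-1}=x$, the pair $(Y_t,X_t)$ equals $(y,x')$ with probability $A_y(x,x')$. For a word $y=(y_1,\dots,y_t)$, put $A_y=A_{y_1}\cdots A_{y_t}$. A parameter $\theta=(\mu,A)$ consists of an initial law and a kernel. The parameters form a compact set $\Theta\subset\R^d$ with $d=k+ak^2$, and
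\[
p_\theta(y)=\mu A_y\one,\qquad y\in\cY^n.
\]
Often one requires $A_y(x,x')=f_x(y)Q(x,x')$, so that each state has its own emission law $f_x$. Let $\Theta_0$ be either $\Theta$ or this closed submodel. Our results hold for both.

We observe independent words $Y^{(1)},\dots,Y^{(N)}$ with law $p_*=p_{\theta^*}$. The likelihood ratio
\[
\Lambda(\theta)=\prod_{i=1}^N\frac{p_\theta(Y^{(i)})}{p_*(Y^{(i)})}
\]
is a polynomial in $\theta$, so it is defined on $\C^d$. The MLE $\widehat\theta$ is any maximizer over $\Theta_0$. For fixed $\theta\in\Theta$,
\begin{equation}\label{eq:evalue}
\E\Lambda(\theta)\le1,\qquad \E\Lambda(\theta)^{1/2}\le\exp\{-NH^2(p_\theta,p_*)/2\}.
\end{equation}

The remaining definitions are used in Sections~\ref{sec:I} and~\ref{sec:II}. They apply to any finite alphabet.

\paragraph*{Normalized products.}
Let a kernel $B$ generate $(X_t,Y_t)$, and write $\P_x$, $\E_x$ when $X_0=x$. Let $A=(A_y)$ be any family of complex $k\times k$ matrices, and put $|A|=\max_x\sum_{y,x'}|A_y(x,x')|$. A {\em path} is a triple $\omega=(x,y,x')$, where $y$ is a word and $B_y(x,x')>0$. Define the block diagonal $2k\times2k$ matrix
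\[
K(\omega)=\frac{B_y\oplus A_y}{B_y(x,x')}.
\]
Its $(x,x')$ entry is $1$, so $\|K(\omega)\|\ge1$. If $\omega'=(x',y',x'')$ is another path, the concatenation satisfies
\begin{equation}\label{eq:concat}
K(\omega\omega')=K(\omega)K(\omega')/\kappa,\qquad \kappa=\{K(\omega)K(\omega')\}(x,x'')\ge1.
\end{equation}
Hence $\|K\|$ and $w_r(K)$ are submultiplicative. Let $K_{s,t}$ be the matrix of the path $(X_s,Y_{s+1}\cdots Y_t,X_t)$. If $A'$ is a kernel and $K'$ is formed from it, then
\begin{equation}\label{eq:mean}
\E_x\|K'_{0,t}\|\le2k^2,\qquad \E_x\|K_{0,t}-K'_{0,t}\|\le k^2\big\{(1+|A-A'|)^t-1\big\}.
\end{equation}
Indeed, the probability of a path cancels the denominator of $K$, the norm $|\cdot|$ is submultiplicative under concatenation of words, and kernels have norm $1$.

\paragraph*{Chains and shortcuts.}
Fix a block length $m$ and put $x_i=X_{im}$. {\em Block} $i\ge0$ is the path from time $im$ to time $(i+1)m$, and $K_i$ is its matrix. Blocks $i<j$ are {\em linked} if $x_{i+1}=x_j$. A {\em chain} is an increasing sequence $s=(s_1,\dots,s_q)$ whose successive members are linked. Its blocks can be concatenated, and $K_s$ denotes the matrix of the result. A {\em shortcut} of $s$ is a proper subsequence that is a chain and has the same first and last members.

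For fixed indices $1\le s_1<\dots<s_q$ and any $f\ge0$, the Markov property gives
\begin{align}
\E_x[f(\text{blocks }s);\ s\text{ is a chain}]
&\le\E_xf(\text{blocks }s_1,\dots,s_1+q-1)\label{eq:dom}\\
&\le\max_u\E_uf(\text{blocks }1,\dots,q),\notag
\end{align}
because each gap contributes a return probability, which is at most $1$. We fix
\[
L=(k+1)(2k)!+1,\qquad \alpha=1/(8L+8),
\]
and write $[L]=(1,\dots,L)$. Every chain of length $L$ has a shortcut, since a state repeats at its junctions.

\paragraph*{Critical scales.}
There is $C_0=C_0(k)$ such that every eigenvalue $\lambda$ of the $k!$-th power of a stochastic $k\times k$ matrix satisfies
\begin{equation}\label{eq:damped}
|1-\lambda|\le C_0(1-|\lambda|).
\end{equation}
Near $1$, this follows from the bound $|\mathrm{Im}\,\lambda|\le(1-\mathrm{Re}\,\lambda)\cot(\pi/k)$ of \citet{DD46}, valid for all stochastic $k\times k$ matrices. Away from $1$, it holds because the eigenvalues in question form a compact set that meets the unit circle only at $1$, by the Perron--Frobenius theorem. Call $B$ {\em damped} if all eigenvalues of $Q=\sum_yB_y$ satisfy \eqref{eq:damped}.

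Now let $A$ be a kernel. For $1\le r\le2k$ and a nonempty set $\cC$ of states, put
\[
\varphi_{r,\cC}(t)=\max_{x\in\cC}\E_x\big[w_r(K_{0,t})^{1/(2r)};\ X_1,\dots,X_t\in\cC\big],\qquad
t_{r,\cC}=\inf\{t\ge1:\varphi_{r,\cC}(t)\le1/2\}.
\]
By \eqref{eq:concat} and \eqref{eq:mean}, $\varphi_{r,\cC}$ is submultiplicative and bounded by $C$. The {\em critical scales} of $(B,A)$ are the number $1$, the numbers $t_{r,\cC}$, and the numbers $1/(1-|\lambda|)$ for the eigenvalues $\lambda$ of $Q$. There are at most $C$ of them, and they lie in $[1,\infty]$. A length $m$ is {\em $G$-regular} if each critical scale is at most $m/G$ or at least $mG$.

\section{Minimax risk}\label{sec:risk}

We first record the classical entropy bound. It will cover the regime in which $N$ is exponentially large in $n$.

\begin{proposition}[Theorem~7.4 in \citet{vdG00}]\label{prop:vdg}
Let $\theta^*\in\Theta_0$ and $\bar p_\theta=(p_\theta+p_*)/2$. Let $\mathcal N(s,\eps)$ be the least number of brackets of $\ell^2$-width $s$ that cover $\{\bar p_\theta^{1/2}:\theta\in\Theta_0,\ H(\bar p_\theta,p_*)\le\eps\}$. Suppose that
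\[
\Psi(\eps)\ge\max\Big\{\eps,\int_0^\eps\sqrt{\log\mathcal N(s,\eps)}\,\mathrm ds\Big\}
\]
and that $\Psi(\eps)/\eps^2$ is nonincreasing. For an absolute constant $C$, if $\sqrt N\eps_N^2\ge C\Psi(\eps_N)$, then $\P\{H(p_{\widehat\theta},p_*)>\eps\}\le C\exp(-N\eps^2/C)$ for all $\eps\ge\eps_N$.
\end{proposition}

The following is our main result. Its infima range over all estimators $\widehat p$ of a law on $\cY^n$.

\begin{theorem}\label{thm:main}
Let $k,a\ge2$ and $N,n\ge1$, and put
\[
r_{N,n}=\min\Big\{1,\ \frac{\log\log(16Nn)}{N},\ \frac{\log(2n)}{N}\Big\}.
\]
There are an absolute constant $c>0$ and constants $C_{k,a}$, $C_k$, depending only on their subscripts, such that
\begin{equation}\label{eq:main}
c\,r_{N,n}\le\inf_{\widehat p}\sup_{\theta^*\in\Theta_0}\E H^2(\widehat p,p_*)\le\sup_{\theta^*\in\Theta_0}\E H^2(p_{\widehat\theta},p_*)\le C_{k,a}\,r_{N,n}.
\end{equation}
Moreover,
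\begin{gather}
\sup_{\theta^*\in\Theta_0}\E H^2(p_{\widehat\theta},p_*)\le C_k\,\frac{a\log\log(16Nn)}{N},\label{eq:upper}\\
\inf_{\widehat p}\sup_{\theta^*\in\Theta_0}\E\TV(\widehat p,p_*)\ge c\min\Big\{1,\ \frac{\log\log(16n)}{N}\Big\}^{1/2}.\label{eq:tv}
\end{gather}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\em Upper bounds.} For \eqref{eq:upper} we may assume $a\le N$, since $H^2\le2$. Apply Theorem~\ref{thm:finite} below with $T=16Nn$ to $\Theta'=\{\theta\in\Theta_0:H^2(p_\theta,p_*)\ge u\}$, if this set is nonempty. Since $\Lambda(\widehat\theta)\ge1$, the event $\widehat\theta\in\Theta'$ together with \eqref{eq:finite} forces $\sum_j\Lambda(\theta_j)^{1/2}\ge2^{-1/2}$. Markov's inequality and \eqref{eq:evalue} give
\[
\P\{H^2(p_{\widehat\theta},p_*)\ge u\}\le T^{-1}+\sqrt2\,(\log T)^{C_ka}e^{-Nu/2}.
\]
Integrating the minimum of this bound and $1$ over $u\in[0,2]$ proves \eqref{eq:upper}.

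Next, $H(p_\theta,p_*)\le4H(\bar p_\theta,p_*)$. Lemma~\ref{lem:brackets} therefore allows $\Psi(\eps)=C_{k,a}\,\eps\sqrt{\log(2n)}$ in Proposition~\ref{prop:vdg}, and the risk is also at most $C_{k,a}\log(2n)/N$.

\smallskip
{\em Lower bounds.} It suffices to use two states and the letters $\pm1$. Let $p_0$ be uniform on $\{\pm1\}^n$. The laws $p_0$ and $(1+\eps y_1)p_0$ belong to the model, and have $\chi^2$-divergence $\eps^2$ and total variation distance $\eps/2$. With $\eps^2=1/(4N)$, the two-point bound gives a total variation risk of at least $cN^{-1/2}$.

Suppose now that $J\ge4$ laws in the model satisfy $\chi^2(p_j\|p_0)\le\eps^2\le(\log J)/(4N)$ and are at mutual distance at least $2s$ in some metric. By Fano's inequality, any estimator has error at least $s$ with probability at least
\[
1-(N\eps^2+\log2)/\log J\ge1/4
\]
under one of them. Take $\eps^2=\min\{1,(\log J)/(4N)\}$, and use the two-point bound when the available $J$ is less than $4$. Lemma~\ref{lem:time} then gives \eqref{eq:tv}, and hence a squared Hellinger risk of at least $c\min\{1,\log\log(16n)/N\}$. Lemma~\ref{lem:tail} gives a squared Hellinger risk of at least $c\min\{\log(2n),\log\log(16N)\}/N$. Since
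\[
\min\{\log(2n),\log\log(16Nn)\}\le2\log\log(16n)+\min\{\log(2n),\log\log(16N)\},
\]
the larger of these two bounds is at least a constant times $r_{N,n}$.
\end{proof}

\begin{remark}
For small $\eps$, the number of trajectories needed for expected total variation error $\eps$ lies between $c\,\eps^{-2}\log\log(16n)$ and $C_{k,a}\,\eps^{-2}\log\log(16n/\eps)$. These have the same order whenever $\log(1/\eps)$ is at most a fixed power of $\log(2n)$.
\end{remark}

\begin{remark}
Local metric entropy cannot give \eqref{eq:upper}. Let $q_\delta$ be the law of $n$ independent signs with mean $\delta$. The laws $(1-\eps^2)p_0+\eps^2q_\delta$ lie within Hellinger distance $\sqrt2\eps$ of $p_0$. Let $\delta$ run through a grid of mesh $10/\sqrt n$ in $[1/2,1]$. For $\eps\ge e^{-cn}$ and large $n$, thresholding the sample mean shows that these laws are $c\eps$-separated. The local entropy is thus at least a constant times $\log n$.
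\end{remark}

The first lemma supplies one direction for each time scale. That slow switching creates new directions was observed by \citet{GK00}.

\begin{lemma}\label{lem:time}
Let $J=\lfloor\log n/\log16\rfloor$ and $0<\eps\le1$. The model contains laws $p_1,\dots,p_J$ with $\chi^2(p_j\|p_0)\le\eps^2$ and $\TV(p_j,p_l)\ge\eps/112$ for $j\ne l$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Put $t_j=16^j$ and $\delta_j=(2t_j)^{-1/2}$. State $1$ emits a sign with mean $\delta_j$ and then moves to state $2$ with probability $1/t_j$. State $2$ is absorbing and emits fair signs. Let $f_jp_0$ be the law of the output started from state $1$. The initial law $(\eps,1-\eps)$ gives $p_j=\{1+\eps(f_j-1)\}p_0$.

Expectations and norms of functions of $y$ are taken under $p_0$. With $\sigma$ geometric of mean $t_j$ and $u=1+\delta_j^2$, Jensen's inequality gives $\|f_j\|_2^2\le\E u^\sigma=u/(u-1/2)\le2$. This proves the $\chi^2$ bound. For $j<l$ and $\psi=t_j^{-1/2}\sum_{t\le t_j}y_t$,
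\[
\E f_j\psi\ge(1-e^{-1})/\sqrt2,\qquad \E f_l\psi\le\delta_l\sqrt{t_j}\le32^{-1/2}.
\]
Thus $f=f_j-f_l$ satisfies $1/4\le\E f\psi\le\|f\|_1^{1/2}\|f\|_2^{1/2}\|\psi\|_4$. Since $\|f\|_2\le2$ and $\|\psi\|_4^4\le3$, we obtain $\|f\|_1\ge1/56$.
\end{proof}

The second family is Hartigan's construction. The functions $g_j$ below correspond to the scores $(e^{tx-t^2/2}-1)e^{-t^2/2}$ in \citet{SD24}, evaluated at $t=4j$.

\begin{lemma}\label{lem:tail}
Suppose that $J=\lfloor\min\{\sqrt n/4,\sqrt{\log N}/20\}\rfloor\ge4$, and let $\eps^2=(\log J)/(4N)$. The model contains laws $p_1,\dots,p_J$ with $\chi^2(p_j\|p_0)\le\eps^2$ and $H^2(p_j,p_l)\ge\eps^2/8$ for $j\ne l$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Put $\delta_j=4j/\sqrt n$, $f_j(y)=\prod_t(1+\delta_jy_t)$, $g_j=(f_j-1)/\|f_j\|_2$ and $p_j=(1+\eps g_j)p_0$. This is the law of a model with two absorbing states. From $\E f_jf_l=(1+\delta_j\delta_l)^n$ we obtain $16/17\le\|g_j\|_2^2\le1$ and, for $j\ne l$,
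\[
\E g_jg_l\le\Big\{1-\frac{(\delta_j-\delta_l)^2}{(1+\delta_j^2)(1+\delta_l^2)}\Big\}^{n/2}\le e^{-2}.
\]
Hence the $\chi^2$ bound holds and $\|g_j-g_l\|_2\ge1$. Also $\E|g_j|^3\le2(1+3\delta_j^2)^n\le2N^{1/8}$. The inequalities $(\sqrt u-\sqrt v)^2\ge(u-v)^2/\{2(u+v)\}$ and $1/(1+x)\ge1-x$ now give
\[
H^2(p_j,p_l)\ge\frac{\eps^2}4\Big\{\|g_j-g_l\|_2^2-\frac\eps2\,\E(|g_j|+|g_l|)^3\Big\}\ge\frac{\eps^2}4\big(1-8\eps N^{1/8}\big).
\]
The last factor exceeds $1/2$, because $J\ge4$ forces $\log N\ge6400$.
\end{proof}

The last lemma, and later Theorem~\ref{thm:finite}, use interpolation at Fekete points. Let $\Gamma\subset\R^d$ be compact and nonempty. The restrictions to $\Gamma$ of polynomials of degree at most $D$ form a space of dimension $J\le\binom{D+d}{d}$. Choose $\theta_1,\dots,\theta_J\in\Gamma$ to maximize the absolute determinant of a basis evaluated at these points. By Cramer's rule, there are real polynomials $c_j$ of degree at most $D$ such that every polynomial $f$ of degree at most $D$ satisfies
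\begin{equation}\label{eq:fekete}
f(\theta)=\sum_{j=1}^Jc_j(\theta)f(\theta_j),\qquad|c_j(\theta)|\le1,\qquad\theta\in\Gamma.
\end{equation}

\begin{lemma}\label{lem:brackets}
For $0<s\le\eps$, the set $\{\bar p_\theta^{1/2}:\theta\in\Theta,\ H(p_\theta,p_*)\le\eps\}$ is covered by at most $(2n\eps/s)^{C_{k,a}}$ brackets of width $s$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:brackets}]
Apply \eqref{eq:fekete} with $\Gamma=\{\theta\in\Theta:H(p_\theta,p_*)\le\eps\}$ and $D=n+1$ to the polynomials $p_\theta(y)-p_*(y)$. Here $J\le(n+2)^d$. For $\delta\le1$, partition $\Gamma$ by the values of $\lfloor c_j(\theta)/\delta\rfloor$, $j\le J$. These values are determined by the signs of at most $5J/\delta$ polynomials. Any $q$ polynomials of degree at most $D$ in $d$ variables have at most $(CqD)^d$ sign patterns, with $C$ absolute \citep{War68,PR93}. So there are at most $(CJn/\delta)^d$ parts.

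Let $l(y)$ and $u(y)$ be the infimum and supremum of $\bar p_\theta(y)$ on one part. Then $l\ge p_*/2$ and $u-l\le\delta\sum_j|p_{\theta_j}-p_*|$. At a given $y$, put $\psi(x)=\min\{x^2/p_*,x\}$, with $\psi(x)=x$ if $p_*=0$. Then $\psi(Jx)\le J^2\psi(x)$ and $\psi(|p-p_*|)\le9(\sqrt p-\sqrt{p_*})^2$. Therefore
\[
\sum_y(\sqrt u-\sqrt l)^2\le\delta\sum_y\psi\Big(\sum_j|p_{\theta_j}-p_*|\Big)\le9\delta J^3\eps^2.
\]
Take $\delta=s^2/(9J^3\eps^2)$.
\end{proof}

\section{Likelihood analysis I: finitely many $e$-values}\label{sec:I}

We use standard facts on plurisubharmonic (psh) functions, for which see \citet{Kli91}. We count the constant $-\infty$ as psh. The norm of a matrix with polynomial entries has a psh logarithm. The nonnegative functions with a psh logarithm are closed under sums, products and positive powers.

Let $S\subset\C^d$ be a bounded, nonempty union of closed Euclidean balls of radius $\tau$. Its extremal function and the sublevel sets of that function are
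\[
V=\sup\big\{u:\ u\text{ psh on }\C^d,\ u\le0\text{ on }S,\ u(z)\le\log(1+|z|)+O(1)\big\},\qquad\Omega_\rho=\{V\le\rho\}.
\]

\begin{proposition}[Theorem~4.4.2 in \citet{Hor90}]\label{prop:hor}
Let $\phi$ be a real-valued psh function on $\C^d$. Let $g$ be a $(0,1)$-form with $\bar\partial g=0$ and $\int|g|^2e^{-\phi}<\infty$. Then $\bar\partial u=g$ has a solution with
\[
\int|u|^2e^{-\phi}(1+|z|^2)^{-2}\le\int|g|^2e^{-\phi}.
\]
\end{proposition}

The main result of this section holds for every true parameter, with the same constant.

\begin{theorem}\label{thm:finite}
Let $\theta^*\in\Theta$, let $\Theta'\subset\Theta$ be closed and nonempty, and let $T\ge\max\{16,a,Nn\}$ be an integer. There are nonrandom $\theta_1,\dots,\theta_J\in\Theta'$ with $J\le(\log T)^{Ca}$ such that, with probability at least $1-1/T$,
\begin{equation}\label{eq:finite}
\sup_{\theta\in\Theta'}\Lambda(\theta)\le\frac12+\sum_{j=1}^J\Lambda(\theta_j).
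\end{equation}
\end{theorem}

Given $T$, the {\em profile} of a pair of kernels is the set of integers $\lfloor\log\min(t,T^2)\rfloor$, where $t$ runs through its critical scales. There are at most $(\log T)^C$ profiles.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By enlarging $T$ and $C$, we may assume that $T$ exceeds a constant depending on $k$. Write $\theta^*=(\mu^*,B)$, and write points of $\C^d$ as $z=(\mu,A)$. We use two auxiliary systems. In the first, the letters are the words $y$ of length $k!$, with matrices $B_y$ and $A_y$. In the second, the letters are the words $y$ of length $n$, with matrices $p_*(y)I_k$ and $p_z(y)I_k$. In both, the generating kernel is damped.

Partition $\Theta'$ into at most $(\log T)^C$ cells according to the profiles in the two systems. Fix a cell $\Gamma$. Let $S$ be the union of the closed complex balls of radius $\tau=T^{-5}$ with centers in $\Gamma$.

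If $|z-\theta|\le\tau$ with $\theta\in\Gamma$, the two families of matrices differ by at most $\sqrt{ak}\,\tau\le T^{-4}$ in the norm $|\cdot|$, and so do the initial vectors in $\ell^1$. In either auxiliary system, they therefore differ by at most $(1+T^{-4})^{T+1}-1\le T^{-2}$. Thus $S$ satisfies the hypothesis of Lemma~\ref{lem:prop} in both systems.

By the definition of $V$, a linear form bounded by $2$ on $S$ is bounded by $2e$ on $\Omega_1$. Applying this to row sums with arbitrary unimodular coefficients gives $|A|\le2e$ and $\|\mu\|_1\le2e$ on $\Omega_1$. In particular, $\Omega_1$ lies in a ball of radius $C$ about the origin. By \eqref{eq:mean}, $\E_x\|K_{0,t}(z)\|\le C$ on $\Omega_1$ for $t\le k!$, where time is counted in the original letters.

Apply Lemma~\ref{lem:prop} to the first system, and use the last bound for the remainder of $n$ modulo $k!$. This gives $\E_x\|K_{0,n}(z)\|^\alpha\le CT^2$ on $\Omega_{\rho_1}$, with $\rho_1=(\log T)^{-C}$. For one trajectory $Y$ we have $p_*(Y)\ge\mu^*(X_0)B_Y(X_0,X_n)$. Hence, on $\Omega_{\rho_1}$,
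\[
\E\max\Big\{1,\frac{|p_z(Y)|}{p_*(Y)}\Big\}^\alpha\le1+C\sum_x\mu^*(x)^{1-\alpha}\,\E_x\|K_{0,n}(z)\|^\alpha\le T^3.
\]
Now apply Lemma~\ref{lem:prop} to the second system, in which $\|K_{0,N}(z)\|=\max\{1,|\Lambda(z)|\}$. We obtain
\[
\E|\Lambda(z)|^\alpha\le T^2\quad\text{on }\Omega_\rho,\qquad\rho=(\log T)^{-C}.
\]

By Lemma~\ref{lem:V}(i), the ball of radius $\rho\tau/2$ about any point of $\Omega_{\rho/2}$ lies in $\Omega_\rho$. The sub-mean value inequality and Fubini's theorem give
\[
\E\sup_{\Omega_{\rho/2}}|\Lambda|^\alpha\le\{C/(\rho\tau)\}^{2d}\,T^2\le T^{Cd}.
\]
So $\sup_{\Omega_{\rho/2}}|\Lambda|\le T^{Cd}$, with a larger $C$, outside an event of probability $T^{-2}$. Whenever this bound holds, Lemma~\ref{lem:V}(iii) provides a polynomial of degree at most $D=\lceil Cd\log T/\rho\rceil$ that is within $T^{-d}$ of $\Lambda$ on $\Gamma$, and hence on its closure.

Choose Fekete points $\theta_j$ for this degree in the closure of $\Gamma$. They are nonrandom and lie in $\Theta'$. Their number $J_\Gamma$ is at most $\{e(1+D/d)\}^d\le(\log T)^{Cd}$. By \eqref{eq:fekete},
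\[
\sup_\Gamma\Lambda\le\sum_j\Lambda(\theta_j)+(J_\Gamma+1)T^{-d}\le\sum_j\Lambda(\theta_j)+\frac12.
\]
Collect the points of all cells, take a union bound, and recall that $d\le Ca$.
\end{proof}

The next lemma gives quantitative forms of the two-constants inequality and the Bernstein--Walsh--Siciak theorem. The arguments are standard. We include them because the constants must not depend on the shape of $S$.

\begin{lemma}\label{lem:V}
The following statements hold.
\begin{enumerate}
\item[(i)] $V$ is psh and $(1/\tau)$-Lipschitz, it vanishes on $S$, and its sublevel sets are compact.
\item[(ii)] Let $u$ be psh on $\C^d$, with $u\le u_0$ on $S$ and $u\le u_0+u_1$ on $\Omega_\rho$, where $u_1,\rho>0$. Then $u\le u_0+\eta u_1$ on $\Omega_{\eta\rho}$ for $0<\eta<1$.
\item[(iii)] Let $f$ be entire, with $|f|\le W$ on $\Omega_\rho\subset\{|z|\le R\}$. For every integer $D\ge1$ there is a polynomial $f_D$ of degree at most $D$ such that, at the center $\theta$ of each ball forming $S$,
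\[
|f(\theta)-f_D(\theta)|\le(1+R^2)\Big(\frac R\tau\Big)^d\,\frac{2W}{\rho\tau}\,e^{-D\rho/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:V}]
(i) The extremal function of the ball with center $\theta$ and radius $\tau$ is $\log^+(|z-\theta|/\tau)$. It bounds every competitor $u$ in the definition of $V$. Hence $u(\cdot+h)-|h|/\tau$ is again a competitor, and $V$ is $(1/\tau)$-Lipschitz. A continuous supremum of psh functions is psh. The competitors $0$ and $\log(|z|/\sup_S|z|)$ give the other claims.

(ii) Put $w=\rho(u-u_0)/u_1$. On the boundary of $\{V<\rho\}$ we have $w\le\rho=V$. The function equal to $\max(V,w)$ on $\{V<\rho\}$ and to $V$ elsewhere is therefore psh, and it is a competitor. So $w\le V$ on $\{V<\rho\}$.

(iii) Let $\chi=\min\{1,(2-2V/\rho)_+\}$ and $g=\bar\partial(\chi f)=f\bar\partial\chi$. Then $|g|\le2W/(\rho\tau)$, and $g$ vanishes outside $\{\rho/2\le V\le\rho\}$. Proposition~\ref{prop:hor} with $\phi=2DV$ gives $u$ such that $f_D=\chi f-u$ is entire and
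\[
\int|u|^2e^{-2DV}(1+|z|^2)^{-2}\le\Big(\frac{2W}{\rho\tau}\Big)^2e^{-D\rho}\vol\{|z|\le R\}.
\]
The growth of $V$ implies $\int|f_D|^2(1+|z|^2)^{-D-2}<\infty$, so $f_D$ is a polynomial of degree at most $D$. On the ball of radius $\tau$ about $\theta$, we have $V=0$, and $u=f-f_D$ is holomorphic. The sub-mean value inequality for $|u|^2$ completes the proof.
\end{proof}

The following lemma passes from one letter to $T$ letters. Repeated doubling would shrink $\rho$ by a constant factor $\log T$ times. Shortcuts allow much longer steps, so that only $O(\log\log T)$ are needed.

\begin{lemma}\label{lem:prop}
Let the integer $T$ exceed a constant depending on $k$. Let $B$ be a damped kernel, and let $A(z)$ have entries that are polynomials in $z\in\C^d$. Suppose that for each $z\in S$ there is a kernel $A'$ with $|A(z)-A'|\le T^{-2}$, and that all these pairs $(B,A')$ have the same profile. If $\max_x\E_x\|K_{0,1}(z)\|^\alpha\le T^3$ on $\Omega_\rho$, then
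\[
\max_x\max_{t\le T}\E_x\|K_{0,t}(z)\|^\alpha\le T^2\quad\text{on }\Omega_{\rho'},\qquad\rho'=\rho(\log T)^{-C}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:prop}]
For $1\le m\le T$, let $\ell(m)$ be the distance from $\log m$ to the common profile. Then $\ell(m)\le\log m$, and $m$ is $e^{\ell(m)-1}$-regular for each pair $(B,A')$. For a constant $C_*\ge1$ to be chosen, consider the statement
\begin{equation}\label{eq:inv}
\max_x\max_{t\le m}\E_x\|K_{0,t}(z)\|^\alpha\le C_*e^{\ell(m)}\quad\text{on }\Omega_\varrho.
\end{equation}
By \eqref{eq:mean}, $\E_x\|K_{0,t}(z)\|\le C$ on $S$ for $t\le(L+1)T$. Lemma~\ref{lem:V}(ii), applied to $\log\E_x\|K_{0,1}\|^\alpha$, thus gives \eqref{eq:inv} for $m=1$ and $\varrho=\rho/\log T$ if $C_*$ is large.

Assume \eqref{eq:inv}. Write $\ell=\ell(m)$ and $M=\lceil e^{\eps\ell}\rceil+1$. We show that \eqref{eq:inv} holds with $m'=\min(Mm,T)$ and $\eta\varrho$ in place of $m$ and $\varrho$. The constants are chosen in the order $\eps$, $C_*$, $\eta$, and depend only on $k$. No constant $c$, $c_1$ or $C$ in Steps~1--4 depends on $C_*$.

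\smallskip
{\em Step 1: a higher moment.} Fix $x$ and $t\le m$. Let $\P'$ be a law on paths of length $t$ with finite relative entropy $\mathcal K$ with respect to $\P_x$. The function $\E'\log\|K_{0,t}(z)\|$ is psh. By the entropy inequality $\E'f\le\mathcal K+\log\E_xe^f$, it is at most $\mathcal K+C$ on $S$ and at most $(\mathcal K+\ell+\log C_*)/\alpha$ on $\Omega_\varrho$. For $\eta\le\alpha$, Lemma~\ref{lem:V}(ii) bounds it on $\Omega_{\eta\varrho}$ by
\[
2\mathcal K+C+\eta(\ell+\log C_*)/\alpha.
\]
Given $z\in\Omega_{\eta\varrho}$, take $\P'$ proportional to $\|K_{0,t}(z)\|^{1/2}\,\P_x$. Then $\frac12\E'\log\|K_{0,t}(z)\|-\mathcal K=\log\E_x\|K_{0,t}(z)\|^{1/2}$. For small $\eta$ we conclude that
\begin{equation}\label{eq:half}
\E_x\|K_{0,t}(z)\|^{1/2}\le CM,\qquad t\le m,\quad z\in\Omega_{\eta\varrho}.
\end{equation}

{\em Step 2: shortcuts at complex parameters.} Use blocks of length $m$. For a chain $s$ of length $L$, let $\Delta_s(z)$ be the geometric mean of $\|K_s(z)-K_{s'}(z)\|$ over its shortcuts $s'$. The set of shortcuts does not depend on $z$, so $\log\E_x\Delta_{[L]}^\alpha$ is psh.

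For $s=[L]$, let $\zeta$ be the smallest of these differences. All of them are at most $W=2\prod_{i=1}^L\|K_i\|$, and there are at most $2^L$. Hence
\[
\Delta_{[L]}\le W\min(1,\zeta)^{2^{-L}}.
\]
Let $z\in S$. Then $\E_xW\le C$ by the Markov property. Replacing $A(z)$ by $A'$ changes $\zeta$ by at most $C/T\le Ce^{-\ell}$ in mean, by \eqref{eq:mean} and \eqref{eq:dom}. Theorem~\ref{thm:short} therefore gives $\E_x\min(1,\zeta)\le Ce^{-c\ell}$. The Cauchy--Schwarz and Jensen inequalities yield $\E_x\Delta_{[L]}^\alpha\le Ce^{-c\ell}$ on $S$.

On $\Omega_\varrho$ we have $\E_x\Delta_{[L]}^\alpha\le\E_xW^\alpha\le2(C_*e^\ell)^L$. By Lemma~\ref{lem:V}(ii), there is $c_1=c_1(k)>0$ such that, for small $\eta$,
\begin{equation}\label{eq:defect}
\E_x\Delta_{[L]}(z)^\alpha\le Ce^{-c_1\ell},\qquad z\in\Omega_{\eta\varrho}.
\end{equation}
We set $\eps=\min\{1/5,\,c_1/(L+13)\}$.

\smallskip
{\em Step 3: long products.} Fix $z\in\Omega_{\eta\varrho}$, and put $b=M^{24L}$ and $\delta=1/(6bM)$. Let $\mathcal G$ be the event that $\|K_i\|\le M^{24}$ for $0\le i<M$, and that $\Delta_s\le\delta$ for every chain $s$ of length $L$ in $\{1,\dots,M-1\}$. By \eqref{eq:dom}, \eqref{eq:half} and \eqref{eq:defect},
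\[
\P_x(\mathcal G^c)\le CM^{-10}+CM^{L+3}e^{-c_1\ell}\le CM^{-10}.
\]

We claim that, on $\mathcal G$, every chain $s$ of length $q$ in $\{1,\dots,M-1\}$ has $\|K_s\|\le b(1+q/M)\le2b$. This is clear for $q\le L$. For $q>L$, write $s=(s^\circ,s'')$, where $s^\circ$ has length $L$. Take a shortcut $s'$ of $s^\circ$ with $\|K_{s^\circ}-K_{s'}\|\le\delta$. The chains $s''$ and $(s',s'')$ are shorter than $s$. By induction, $K_{s^\circ}K_{s''}$ and $K_{s'}K_{s''}$ differ by at most $2b\delta$, and so do their normalizers $\kappa,\kappa'\ge1$ in \eqref{eq:concat}. Thus
\[
\|K_s\|\le(1+2b\delta)\|K_{(s',s'')}\|+2b\delta\le\|K_{(s',s'')}\|+b/M,
\]
which proves the claim. Including block $0$, we see that on $\mathcal G$,
\[
\|K_{0,jm}\|\le b':=2M^{24(L+1)}\qquad\text{for all }j\le M.
\]

{\em Step 4: restarting.} Let $F=\max_x\max_{t\le Mm}\E_x\|K_{0,t}\|^\alpha$, which is finite. Let $\sigma$ be the first $j$ with $\|K_{0,jm}\|>b'$. Fix $t\le Mm$ and put $j=\lfloor t/m\rfloor$. If $\sigma>j$, then $\|K_{0,t}\|\le b'\|K_{jm,t}\|$. If $\sigma\le j$, then $\mathcal G$ fails and $\|K_{0,t}\|\le b'\|K_{\sigma-1}\|\,\|K_{\sigma m,t}\|$. Since $(b')^\alpha\le2M^3$, the strong Markov property, the Cauchy--Schwarz inequality and \eqref{eq:half} give
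\[
F\le CM^4+2M^3F\max_x\Big\{\P_x(\mathcal G^c)\,\E_x\max_{i<M}\|K_i\|^{2\alpha}\Big\}^{1/2}\le CM^4+\frac CM\,F.
\]
If $M\ge2C$, then $F\le2CM^4$. Otherwise $M$ is bounded, and so is $F$, by \eqref{eq:half} and submultiplicativity. Now $M\le3e^{\eps\ell}$ and $\ell(m')\ge\ell-\log M$. As $\eps\le1/5$, both cases give $F\le Ce^{\ell(m')}$. Choosing $C_*$ at least as large as this constant completes the induction step.

\smallskip
{\em Step 5: counting steps.} Let $\mathrm{dist}(u)$ be the distance from $u$ to the profile. The profile has at most $C$ points, so
\[
\int_0^{\log T}\frac{\mathrm du}{1+\mathrm{dist}(u)}\le C\log\log T.
\]
Every step but the last increases $\log m$ by $\log M\ge\max(\log2,\eps\ell)$. It thus contributes at least $\log M/(1+\ell+\log M)\ge c$ to the integral. We reach $m=T$ in at most $C\log\log T$ steps, with $\varrho\ge\rho(\log T)^{-C}$. Finally, $C_*e^{\ell(T)}\le C_*T\le T^2$.
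\end{proof}

\section{Likelihood analysis II: shortcuts}\label{sec:II}

It remains to find shortcuts at real parameters. This section does not use Section~\ref{sec:I}. Exact algebraic statements will be made quantitative by the \L ojasiewicz inequality.

\begin{proposition}[Corollary~2.6.7 in \citet{BCR98}]\label{prop:loj}
Let $f$ and $g$ be continuous semialgebraic functions on a compact semialgebraic set. If $g$ vanishes wherever $f$ does, then $|g|\le C'|f|^{c'}$ for some $c',C'>0$.
\end{proposition}

We apply it only to finitely many sets and functions, all determined by $k$.

\begin{theorem}\label{thm:short}
Let $B$ be a damped kernel, let $A$ be a kernel, and let the block length $m$ be $G$-regular for $(B,A)$. For every $x$, with $\P_x$-probability at least $1-CG^{-c}$, the chain $[L]$ has a shortcut $s$ with
\[
\|K_{[L]}-K_s\|\le CG^{-c}.
\]
\end{theorem}

The proof uses the following geometric objects, in a dimension $r\le2k$. A {\em frame} is a polytope $\cP$ of row vectors in $\{u\in[-1,1]^r:u\one=1\}$ that is the convex hull of at most $2k$ points, among them the $r$ unit vectors. Its $(r-1)$-dimensional volume lies between $c$ and $C$; for $r=1$ we take it to be $1$. Let $b(\cP)$ be its centroid. A {\em transfer} from $\cP$ to a frame $\cP'$ is an $r\times r$ matrix $\Phi$ with $\cP\Phi\subset\cone\cP'$ and $b(\cP)\Phi\one=1$. Put
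\[
\xi(\Phi)=|\det\Phi|\,\vol\cP/\vol\cP'.
\]
Lemma~\ref{lem:cone} shows that $\xi(\Phi)\le1$. Given transfers $\Phi_{ij}$ for linked blocks, $\Phi_s$ denotes their product along a chain $s$.

\begin{proof}[Proof of Theorem~\ref{thm:short}]
We may assume that $G$ is large.

\smallskip
{\em Step 1: one class of true states.} Take $\nu$ and the idempotent stochastic matrix $\Pi$ from Lemma~\ref{lem:idem}. Each recurrent class of $\Pi$ carries an invariant law $\pi$. The rows of $\Pi$ indexed by that class equal $\pi$, and every row is a mixture of these laws. Under $\P_x$, the law of $x_1$ is therefore within $2\nu^{-2}$ of its law under a mixture of the measures $\P_\pi$. It suffices to prove the assertion under one $\P_\pi$.

Let $\cC_0$ be the support of $\pi$, and let $\cC=\{u:\Pi(u,\cC_0)\ge1-2/\nu\}$. Then
\begin{gather}
\|Q^m(u,\cdot)-\pi\|_1\le5/\nu\qquad\text{for }u\in\cC,\label{eq:mix}\\
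\P_u(X\text{ leaves }\cC\text{ by time }\nu m)\le1/\nu\qquad\text{for }u\in\cC_0.\label{eq:stay}
\end{gather}
To see \eqref{eq:stay}, note that $\P_u(X_{2\nu m}\notin\cC_0)\le\nu^{-2}$. After an exit from $\cC$ by time $\nu m$, the conditional probability of this event is at least $2/\nu-\nu^{-2}\ge1/\nu$.

Since $w_1(K)\ge1$, \eqref{eq:stay} gives $t_{1,\cC}>m$. Let $r$ be the largest index with $t_{r,\cC}>m$. By regularity, $t_{r,\cC}\ge Gm>\nu m$, and either $r=2k$ or $t_{r+1,\cC}\le m/G$.

\smallskip
{\em Step 2: factoring the blocks.} The matrix $K_i/\|K_i\|$ depends only on the word $y^i$ of block $i$. For each word, choose a nearest nonnegative matrix of rank at most $r$, and multiply it by $\|K_i\|$ to obtain $\widehat K_i$. If $r=2k$, then $\widehat K_i=K_i$. Otherwise, Proposition~\ref{prop:loj} gives $\|K_i-\widehat K_i\|\le C\|K_i\|\,\sigma_{r+1}(K_i)^c$, where $\sigma_{r+1}$ is the $(r+1)$-th singular value. For $u\in\cC$, submultiplicativity gives
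\[
\E_u\big[\sigma_{r+1}(K_0)^{1/2};\ X_1,\dots,X_m\in\cC\big]\le\varphi_{r+1,\cC}(m)\le C2^{-G}.
\]
Call block $i$ {\em tame} if $\|K_i\|\le G$ and $\|K_i-\widehat K_i\|\le e^{-c_2G}$, for a small $c_2=c_2(k)$. By Markov's inequality, the probability that $X$ stays in $\cC$ throughout a given block and that this block is not tame is at most $C/G$. Putting hats on a product of at most $\nu\le\sqrt G$ tame blocks changes it by at most
\begin{equation}\label{eq:hat}
\nu(G+1)^\nu e^{-c_2G}\le e^{-cG}.
\end{equation}

Suppose that $\widehat K_i$ has rank $r$. Normalize its nonzero rows to have sum $1$. Choose $r$ of them that span a parallelepiped of largest volume, and let them form the $r\times2k$ matrix $R_i$. By maximality, each normalized row equals $uR_i$ with $u\in[-1,1]^r$ and $u\one=1$. The convex hull $\cP_i$ of these vectors $u$ is a frame. We have
\[
\widehat K_i=U_iR_i,\qquad\text{the rows of }U_i\text{ lie in }\cone\cP_i,\qquad\|U_i\|\le r\|\widehat K_i\|.
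\]
For $u\in\cP_i$, the vector $uR_i$ is a probability vector. Put $v_i=b(\cP_i)R_i$. If the rank is less than $r$, let $v_i$ be uniform. All choices are made so that $R_i$, $\cP_i$ and $v_i$ depend only on $y^i$.

For $i<j$, let $\gamma_{ij}=v_i\widehat K_j\one$. If both ranks are $r$ and $\gamma_{ij}>0$, then $\Phi_{ij}=R_iU_j/\gamma_{ij}$ is a transfer from $\cP_i$ to $\cP_j$, and we put $\xi_{ij}=\xi(\Phi_{ij})$. In all other cases put $\xi_{ij}=0$. If both ranks are $r$ and $\gamma_{ij}=0$, then $R_iU_j=0$, because the nonnegative affine function $u\mapsto uR_iU_j\one$ on $\cP_i$ vanishes at the centroid. The volumes of the frames telescope in a product, so in every case
\begin{equation}\label{eq:det}
w_r(\widehat K_0\cdots\widehat K_{\nu-1})\le C\|\widehat K_0\|^r\prod_{i=1}^{\nu-1}\gamma_{i-1,i}^r\,\xi_{i-1,i}.
\end{equation}

{\em Step 3: a split likelihood ratio.} Since $\nu m<t_{r,\cC}$, we have $\varphi_{r,\cC}(\nu m)>1/2$. Let $x\in\cC$ attain the maximum in its definition. By \eqref{eq:mean} and the Paley--Zygmund inequality, with $\P_x$-probability at least $c$,
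\begin{equation}\label{eq:survive}
X_1,\dots,X_{\nu m}\in\cC\qquad\text{and}\qquad w_r(K_{0,\nu m})\ge4^{-2r}.
\end{equation}
Let each block choose the initial law for the next one, and consider
\[
g(y^0,\dots,y^{\nu-1})=(B_{y^0}\one)(x)\prod_{i=1}^{\nu-1}v_{i-1}(B_{y^i}\oplus A_{y^i})\one.
\]
Summing over $y^{\nu-1},\dots,y^0$ in turn shows that $g$ is a probability mass function. Write $K_{0,\nu m}=K_0\cdots K_{\nu-1}/\kappa$ with $\kappa\ge1$, and let $Y$ be the whole word. Then
\[
Z:=\frac1\kappa\prod_{i=1}^{\nu-1}v_{i-1}K_i\one\le\frac{g(Y)}{B_Y(x,X_{\nu m})},\qquad\text{so that}\qquad\E_xZ\le k.
\]
By Markov's inequality, with $\P_x$-probability at least $c$, the event \eqref{eq:survive} occurs, all $\nu$ blocks are tame, and $Z$, $\|K_0\|$ and $\|K_{0,\nu m}\|$ are at most $C$. The error bound \eqref{eq:hat} applies to the scalar product in $Z$ as well. On this event, therefore,
\[
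w_r(\kappa^{-1}\widehat K_0\cdots\widehat K_{\nu-1})\ge c\qquad\text{and}\qquad\kappa^{-1}\prod_i\gamma_{i-1,i}\le C.
\]
Together with \eqref{eq:det}, these give $\prod_i\xi_{i-1,i}\ge c$.

Let $\beta=\E_\pi(1-\xi_{01})$. By \eqref{eq:mix}, $\E_u\xi_{12}\le1-\beta+5/\nu$ for every $u\in\cC$. Group the blocks in threes, and use $0\le\xi_{ij}\le1$ and the Markov property. This gives
\[
c\le\E_x\Big[\prod_{i=1}^{\nu-1}\xi_{i-1,i};\ x_0,\dots,x_\nu\in\cC\Big]\le(1-\beta+5/\nu)^{\lfloor\nu/3\rfloor}.
\]
Hence $\beta\le C/\nu$.

\smallskip
{\em Step 4: the shortcut.} Under $\P_\pi$, the law of each $x_i$, $i\le L$, is within $\nu^{-2}$ of $\pi$. By the first inequality in \eqref{eq:dom}, the sum $\Xi$ of $1-\xi_{ij}$ over the linked pairs in $[L]$ has mean at most $C/\nu$. Let $b=\nu^{c_3}$, with $c_3>0$ small. With probability at least $1-C\nu^{-1/2}-C/b$, blocks $1,\dots,L$ are tame and have norm at most $b$, and $\Xi\le\nu^{-1/2}$.

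On this event, all transfers between linked pairs are defined. Lemma~\ref{lem:group} gives a shortcut $s$ with $\|\Phi_s-\Phi_{[L]}\|\le C\nu^{-c}$. For $s'$ equal to $s$ or $[L]$,
\[
\prod_{i\in s'}\widehat K_i=\gamma_{s'}Z_{s'},\qquad Z_{s'}=U_1\Phi_{s'}R_L,\qquad0<\gamma_{s'}\le(2b)^L,\qquad\|Z_{s'}\|\le Cb.
\]
The $(x_1,x_{L+1})$ entry of $\prod_{i\in s'}K_i$ is at least $1$, and dividing by it gives $K_{s'}$. By \eqref{eq:hat}, the same entry $z_{s'}$ of $Z_{s'}$ is at least $(2b)^{-L}/2$, and $\|K_{s'}-Z_{s'}/z_{s'}\|\le Cb^Le^{-cG}$. Since $\|Z_s-Z_{[L]}\|\le Cb\nu^{-c}$, we obtain
\[
\|K_s-K_{[L]}\|\le Cb^{2L+2}\nu^{-c}+Cb^Le^{-cG}.
\]
For small $c_3$, this is at most $CG^{-c}$.
\end{proof}

The first supporting lemma describes the true hidden chain away from its critical scales.

\begin{lemma}\label{lem:idem}
There is $c_0=c_0(k)\in(0,1/2]$ with the following property. If $B$ is damped, $m$ is $G$-regular, $G$ is large and $\nu=\lfloor G^{c_0}\rfloor$, then some idempotent stochastic matrix $\Pi$ satisfies $\|Q^t-\Pi\|\le\nu^{-2}$ for all $m\le t\le2\nu m$.
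\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:idem}]
Since $1$ is a critical scale, $m\ge G$. Let $Q_1=Q^s$ with $s\le m$, and let $Q_2=Q^{\lfloor m/k\rfloor}$. By regularity and \eqref{eq:damped}, every eigenvalue $\lambda$ of $Q$ satisfies $|\lambda^s-1|\le C_0/G$ or $|\lambda|^{\lfloor m/k\rfloor}\le e^{-G/(2k)}$. Thus $(Q_1-I)Q_2$ has norm at most $2$ and eigenvalues of modulus at most $C/G$. The Cayley--Hamilton theorem gives $\|(Q_1-I)^kQ_2^k\|\le C/G$.

For any two stochastic matrices, $(Q_1-I)^kQ_2^k=0$ implies $(Q_1-I)Q_2^k=0$, because the eigenvalue $1$ of $Q_1$ is semisimple. By Proposition~\ref{prop:loj}, $\|(Q_1-I)Q_2^k\|\le CG^{-c}$. Hence $\|Q^{t+s}-Q^t\|\le CG^{-c}$ for $t\ge m$ and $s\le m$. Taking $t=s=m$ and using Proposition~\ref{prop:loj} again shows that $Q^m$ is within $CG^{-c}$ of an idempotent stochastic matrix $\Pi$. It follows that $\|Q^t-\Pi\|\le C\nu G^{-c}$ in the stated range. Take $c_0$ small.
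\end{proof}

The last two lemmas show how nonnegativity leads to a finite group.

\begin{lemma}\label{lem:cone}
A transfer $\Phi$ from $\cP$ to $\cP'$ satisfies $\|\Phi\|\le C$ and $\xi(\Phi)\le1$. If $\xi(\Phi)=1$, then $\cP\Phi=\cP'$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cone}]
For $r=1$ we have $\Phi=1$, so let $r\ge2$. The function $f(u)=u\Phi\one$ is nonnegative on $\cP$ and has mean $1$ there. Its mean over the unit simplex, which lies in $\cP$, is therefore at most $C$. This bounds the row sums of $\Phi$. As the rows lie in $\cone\cP'$, it also bounds $\|\Phi\|$.

We may assume $\det\Phi\ne0$, so that $f>0$ on $\cP$. The matrix $\Phi$ maps $\{v\in\cone\cP:v\Phi\one\le1\}$ into $\{v\in\cone\cP':v\one\le1\}$. Comparing volumes and applying Jensen's inequality,
\[
\vol\cP'\ge|\det\Phi|\int_\cP f(u)^{-r}\,\mathrm du\ge|\det\Phi|\vol\cP.
\]
Equality forces $f=1$ on $\cP$. Then $\cP\Phi\subset\cP'$, and these polytopes have the same positive volume, so they coincide.
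\end{proof}

\begin{lemma}\label{lem:group}
Let states $x_1,\dots,x_{L+1}$ and frames $\cP_1,\dots,\cP_L$ be given, together with a transfer $\Phi_{ij}$ from $\cP_i$ to $\cP_j$ for each linked pair. Let $\Xi$ be the sum of $1-\xi(\Phi_{ij})$ over these pairs. Then $[L]$ has a shortcut $s$ with $\|\Phi_s-\Phi_{[L]}\|\le C\,\Xi^c$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:group}]
Fix $r$ and the states; there are finitely many choices. Describe each frame by $2k$ generating points, allowing repetitions, with the unit vectors first. Its volume and centroid are continuous in these points. They are also semialgebraic, as one sees by triangulating each of the finitely many combinatorial types. By Lemma~\ref{lem:cone}, the configurations of frames and transfers form a compact semialgebraic set. By Proposition~\ref{prop:loj}, applied to $\Xi$ and $\min_s\|\Phi_s-\Phi_{[L]}\|$, it suffices to treat $\Xi=0$.

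In that case, each $\Phi_{ij}$ is invertible and maps $\cP_i$ onto $\cP_j$. Put $F_1=I$ and $F_i=\Phi_{12}\cdots\Phi_{i-1,i}$, and define $g_{ij}=F_i\Phi_{ij}F_j^{-1}$. Each $g_{ij}$ is a linear symmetry of $\cP_1$. Such a symmetry is determined by the permutation it induces on the vertices, so the symmetries form a group of order at most $(2k)!$. Moreover, $g_{i,i+1}=I$, and the product of the $g_{ij}$ along a chain $s$ from $1$ to $L$ is $\Phi_s\Phi_{[L]}^{-1}$.

Divide $[1,L]$ into $(2k)!$ intervals $[t,t+k+1]$ with disjoint interiors. In each interval, two of the states $x_{t+1},\dots,x_{t+k+1}$ coincide. So each contains a linked pair $(i,j)$ with $j\ge i+2$. Choose one such pair per interval, and let $g_1,\dots,g_{(2k)!}$ be their group elements. Two of the $(2k)!+1$ partial products, including the empty one, are equal. Hence $g_ug_{u+1}\cdots g_v=I$ for some $u\le v$. Delete from $[L]$ the indices lying strictly inside the pairs numbered $u,\dots,v$. The result is a shortcut $s$ with $\Phi_s=\Phi_{[L]}$.
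\end{proof}

\section{Discussion}\label{sec:disc}

Longer trajectories make the law of a hidden Markov model harder to learn, but only by an iterated logarithm. The two lower bounds identify the sources of this cost. A hidden state can live on any of about $\log n$ time scales, and a rare component can sit at any of about $\min\{\sqrt n,\sqrt{\log N}\}$ distinguishable positions. Both effects occur with two states. Theorem~\ref{thm:main} shows that a fixed number of further states changes only the constant, and that ordinary maximum likelihood attains the optimal order.

Three questions are left open. First, our upper bound depends on $k$ through $(2k)!$ and through \L ojasiewicz exponents that we have not computed. When $k$ is large, the classical bound $d\log(dNn)/N$ may be the better one, and the joint dependence on $k$ and $a$ is unknown. Second, our total variation bounds do not match when $N$ exceeds every quasi-polynomial in $n$, although the Hellinger bounds match throughout. Third, the result is statistical. The points in Theorem~\ref{thm:finite} depend on the true parameter, and they do not provide an algorithm for computing the MLE.

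\end{document}
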